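\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\vp{\varphi}
\def\Si{\Sigma}
\def\id{\mathrm{id}}
\def\Diff{\mathrm{Diff}}
\def\nd{\noindent}
\def\bull{\hfill$\Box$\medskip}
\def\proof{\nd {\bf Proof.\ }}

\begin{document}

\title[Regularization with prescribed Reeb components]
{Regularization of $\Gamma_1$-structures in dimension 3 with prescribed Reeb components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-split link in the 3-sphere, other than the unknot and the Hopf link. We prove that every smooth $\Gamma_1$-structure is homotopic to a smooth foliation whose Reeb components are the tubes around $L$ and whose other leaves are dense in the exterior of $L$. In particular, the Reeb placement problem is solved in class $C^\infty$. The theorem extends to all closed oriented 3-manifolds under a condition on planar surfaces, which cannot be omitted. All homotopy classes are obtained from a single foliation by inserting a suspension over a surface of genus two, and this genus is optimal.
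\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $M$ be a closed, connected, oriented 3-manifold. A co-oriented $\Ga_1^r$-structure on $M$ is the germ, along $M\times\{0\}$, of a codimension-one foliation of $M\times\R$ which is transverse to the $\R$ factor and transversely of class $C^r$ (see \cite{haef}). Two of them are {\it homotopic} if together they extend over $M\times[0,1]$. Every co-oriented foliation of $M$ defines such a structure. Throughout the paper, structures and foliations are co-oriented, and they are $C^\infty$ when no regularity is mentioned.

By Thurston's regularization theorem \cite{th-exist}, every $\Ga_1^r$-structure on $M$ is homotopic to a foliation. Laudenbach and Meigniez \cite{LM} showed that one may take an open book foliation modified by a suspension. Their open book and the base of their suspension come from a fine triangulation adapted to the given structure. So there is no control on the genus of that base, nor on the number and position of the Reeb components. In higher dimensions Meigniez \cite{meigniez} obtains foliations with all leaves dense. In dimension 3 this is forbidden in general by Novikov's theorem, and the most one can ask is to choose the Reeb components in advance.

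Let $L\subset M$ be a non-empty link and $X$ its exterior. We say that a foliation is {\it placed on $L$} if the tubes around the components of $L$ are Reeb components and every leaf in the interior of $X$ is dense in $X$. Its only compact leaves are then the components of $\partial X$. An oriented, properly embedded surface in $X$ is called {\it coherent} if its boundary is non-empty and consists, on each torus which it meets, of essential curves oriented in the same way. Consider the following condition.
\begin{itemize}
\item[(H)] {\it No connected coherent planar surface in $X$ has its whole boundary on a single component of $\partial X$.}
\end{itemize}

\begin{thm}\label{main}
Assume either that $X$ is irreducible, is not $T^2\times[0,1]$ and satisfies {\rm (H)}, or that $X$ fibers over the circle with a connected fiber of positive genus. Let $r\neq 2$ be a positive integer or $\infty$. Then every $\Ga_1^r$-structure on $M$ is homotopic to a $C^r$ foliation placed on $L$.
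\end{thm}

Our proof gives a model. Let $\Si_2$ be the closed orientable surface of genus two and $K$ the complement of an open disk in it. A {\it box} in a foliation $\F$ is an embedded copy of $K\times[-1,1]$ in which every $K\times\{t\}$ lies in a leaf. Let $G^r$ be the group of compactly supported $C^r$ diffeomorphisms of $]-1,1[$. The suspension of a homomorphism $\vp:\pi_1(\Si_2)\to G^r$, trivialized over the removed disk, is a foliation of $K\times[-1,1]$ which is horizontal near the boundary. Substituting it for $\F$ in the box gives a foliation $\F_\vp$. This is the modification by suspension of \cite{LM}, over a fixed surface.

\begin{thm}\label{model}
Under the assumptions of theorem \ref{main}, there is one $C^\infty$ foliation $\F$ placed on $L$, with a box in the interior of $X$, such that every $\F_\vp$ is placed on $L$ and every $\Ga_1^r$-structure is homotopic to some $\F_\vp$.
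\end{thm}

For homology spheres and for open books we obtain necessary and sufficient conditions.

\begin{cor}\label{sphere}
Let $L$ be a non-empty link in an integral homology sphere.

\nd 1) There is a $C^\infty$ foliation whose Reeb components are exactly the tubes around $L$ if and only if $X$ is irreducible and is not a solid torus.

\nd 2) Every $\Ga_1$-structure is homotopic to such a foliation if and only if, in addition, $X$ is not $T^2\times[0,1]$.
\end{cor}

\begin{cor}\label{book}
Consider any open book decomposition of $M$.

\nd 1) Every $\Ga_1$-structure is homotopic to the foliation of this open book modified by a suspension, in the sense of \cite{LM}, if and only if the page has genus at least two. In that case any copy of $K$ in a page can serve as the base of the suspension.

\nd 2) Every $\Ga_1$-structure is homotopic to a foliation placed on the binding if and only if the page has negative Euler characteristic.
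\end{cor}

In $S^3$, the first part of corollary \ref{sphere} concerns the {\it Reeb placement problem} of Laudenbach and Roussarie. Gabai \cite{gabai0,gabai1} solved it with foliations whose holonomy along the toral leaves is in general only continuous, and left the smooth case open. We know of no earlier solution of that case. The difficulty comes from Kopell's lemma \cite{kopell}: a foliation transverse to $\partial X$ cannot be made to spiral smoothly around a boundary torus on which it has both closed and non-closed leaves.

Most of the paper is therefore spent on building a smooth foliation of $X$ which is linear on the boundary. We use Gabai's sutured manifolds \cite{gabai1,gabai2}. For a knot in $S^3$, Gabai \cite{gabai3} found a hierarchy meeting $\partial X$ only in circles, and Li and Roberts \cite{LR} deduced from it taut foliations, a priori not smooth, with all rational slopes near the longitude. Our hierarchy does cross the boundary sutures, but always in the same direction. The propagation argument of section \ref{linear} is modelled on that of Eliashberg and Thurston \cite{ET}. The bound on the genus comes from the commutator trick of Burago, Ivanov and Polterovich \cite{BIP}, which we apply in a universal central extension. Coherent planar surfaces also appear as obstructions in the study of boundary slopes of $C^0$ foliations by Massoni and Zung \cite{MZ}.

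The foliation $\F$ is constructed in sections \ref{hierarchy}--\ref{linear}, and theorems \ref{main} and \ref{model} are proved in section \ref{homotopy}. The corollaries are deduced in section \ref{cases}. In section \ref{example} we show that (H) cannot be dropped, even when $\pi_1(X)$ contains a non-abelian free group. We do not decide which of the remaining links violating (H) satisfy the conclusion. The value $r=2$, which is covered in \cite{LM}, is excluded here only because we quote the perfectness of $G^r$.

\section{Choice of a sutured hierarchy}\label{hierarchy}

We use the terminology of \cite{gabai1} for sutured manifolds $(N,\ga)$, the surface $R(\ga)=R_+\cup R_-$, decompositions and tautness. A decomposing surface $S$ will be called {\it good} if it has no closed component and if, for each component $V$ of $R(\ga)$, the intersection $S\cap V$ is of one of the following kinds:
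\begin{itemize}
\item[(a)] parallel, coherently oriented, non-separating closed curves (possibly none);
\item[(b)] arcs which each component of $\partial V$ crosses always in the same direction;
\item[(c)] parallel, coherently oriented, non-separating arcs.
\end{itemize}
We need two results of Gabai. In both, $(N,\ga)$ is taut, $R(\ga)$ has no closed component, and the tori of $\ga$ are incompressible.
\begin{itemize}
\item[(G1)] Every non-zero class of $H^1(N;\Z)$ is dual to a decomposing surface which meets each $V$ as in (a) or (b), and such that the decomposition along any union of its non-closed components is taut (\cite{gabai2}, lemmas 0.7 and 0.4).
\item[(G2)] If no component of $N$ is closed, a finite sequence of decompositions along good surfaces turns $(N,\ga)$ into a product (\cite{gabai1}, theorem 4.2).
\end{itemize}

\begin{lemme}\label{good}
Let a good surface $S$ decompose $(N,\ga)$ into $(N',\ga')$, and assume that $R(\ga)$ has no closed component. Then $R(\ga')$ has none either. If $(N',\ga')$ is taut, $S$ is incompressible.
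\end{lemme}

\proof The surface $R(\ga')$ is made of two copies of $S$ and of the pieces of $R(\ga)$ cut along $S$. Each of these pieces touches $\ga'$. Indeed, either it contains part of $\partial R(\ga)$, or it lies on the positive side of one closed curve of $\partial S$ and on the negative side of one, and one of these two sides becomes a suture. As $S$ has no closed component, the first claim follows. If $(N',\ga')$ is taut, the boundary of a compressing disk of $S$ bounds a disk in the interior of $R(\ga')$. This disk contains none of the pieces, so it lies in a copy of $S$. \bull

All our sutured manifolds will be obtained from $(X,\partial X)$ by decompositions, so that $N\subset X$. As in \cite{gabai3}, the components of $\ga$ contained in $\partial X$ are the {\it boundary sutures}. Let $P$ be the union of those which are annuli and $U$ the union of those which are tori. The sutures of $P$ lying in one torus of $\partial X$ are essential and oriented in the same way. If $S$ meets an annulus of $P$ in arcs, we say that it {\it crosses} this annulus, which then contains no boundary suture of $\ga'$. If $S$ meets it in circles, the annulus is subdivided into several boundary sutures.

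\begin{prop}\label{hier}
Assume that $X$ is irreducible, is not $T^2\times[0,1]$ and satisfies {\rm (H)}. There is a sequence of decompositions along good surfaces, leading from $(X,\partial X)$ to a product without boundary sutures, such that at every stage:

\nd 1) if the decomposing surface crosses an annulus of $P$, all its intersections with the suture of this annulus are positive;

\nd 2) every component of $R(\ga)$ whose boundary lies in $P$ has positive genus.
\end{prop}

The proof occupies the rest of this section. Note that $\partial X$ is incompressible by (H).

The image of $H^1(X;\Q)$ in $H^1(\partial X;\Q)$ is Lagrangian. Hence, for a boundary torus $T$, its projection to $H^1(T;\Q)$ is the annihilator of its intersection with $H^1(T;\Q)$. There are two cases. Either $H^1(X;\Q)\to H^1(T;\Q)$ is onto, and we call $T$ {\it flexible}. Or its image is a line, spanned by a class $u_T\in H^1(X;\Z)$ which vanishes on the other boundary tori, and we call $T$ {\it rigid}. On each rigid torus we fix a slope $\mu_T$ with $u_T(\mu_T)\neq0$. On the flexible tori, $\mu_T$ is given by the next lemma.

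\begin{lemme}\label{generic}
If there are flexible tori, there is $u\in H^1(X;\Z)$ which vanishes on the rigid tori, is non-zero on each flexible torus $T$, and kills there a slope $\mu_T$ such that the Dehn filling of all flexible tori along these slopes is irreducible.
\end{lemme}

\proof Here $\partial X$ is disconnected and $X\neq T^2\times[0,1]$. So each piece of the torus decomposition of $X$ which meets $\partial X$ is hyperbolic, or is Seifert fibered over an orbifold of negative Euler characteristic \cite{JS,th-hyp}. A hyperbolic piece remains hyperbolic after filling if finitely many slopes are avoided on each torus \cite{th-hyp}. A Seifert piece keeps a base of negative Euler characteristic if the slopes have large intersection number with the fiber. The filled pieces are then irreducible with incompressible boundary, and so their union is irreducible.

On each torus, the forbidden slopes form a closed countable subset of the projective line. The space of classes vanishing on the rigid tori maps onto $H^1(T;\Q)$ for every flexible $T$, as one sees by subtracting multiples of the classes $u_{T'}$. The forbidden classes therefore lie in a closed nowhere dense cone of the corresponding real vector space. We take $u$ outside it. \bull

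If there are flexible tori, we first decompose $X$ along the non-closed components of the surface given by (G1) for $u$. From then on $U$ consists of rigid tori. The following property holds at this point and will be preserved:
\begin{itemize}
\item[$(*)$] the annuli of $P$ lying in a torus $T$ have slope $\mu_T$, except possibly in one rigid torus; if there is such an exception, $P$ meets no flexible torus.
\end{itemize}

\begin{lemme}\label{planar}
Under $(*)$, a connected coherent surface $Q\subset X$ whose boundary lies in $P$ has positive genus.
\end{lemme}

\proof Since $u_T(\partial Q)=0$, the surface $Q$ does not meet a rigid torus $T$ along the slope $\mu_T$. So $\partial Q$ lies either in the exceptional torus or in the flexible tori. In the first case (H) applies. In the second, a planar $Q$ would give a sphere in the filling of lemma \ref{generic} having non-zero intersection number with a core. This contradicts irreducibility. \bull

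In particular $(*)$ implies item 2) of the proposition.

Assume that $(N,\ga)$ is taut and that $P$ is non-empty, with sutures $a_1,\dots,a_p$. A class $y\in H^1(N;\Q)$ is {\it admissible} if $y(a_i)\geq0$ for all $i$ and $y(\mu_T)=0$ for all $T\subset U$. Decomposing along non-closed components of the surface given by (G1) for a positive multiple of such a class complies with item 1) and preserves $(*)$.

We call {\it essential} a connected, two-sided, incompressible surface in $N$ whose boundary, possibly empty, consists of cores of $P$, and which is neither a sphere nor an annulus parallel into $P$. Let $F$ be the closure of $\partial N\smallsetminus(P\cup U)$. Compress $F$ as much as possible. That is, cut $N$ along disjoint disks with boundary in $F$, so as to get a manifold $C$ in which the closure $F_0$ of $\partial C\smallsetminus(P\cup U)$ consists of spheres and incompressible surfaces. We regard the components of $F_0$, pushed slightly inwards, as surfaces in $N$ with boundary in $P$.

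\begin{lemme}\label{three}
Under $(*)$, one of the following holds:
\begin{itemize}
\item[(i)] some admissible class is positive on every $a_i$;
\item[(ii)] some class dual to an element of $H_2(N,P;\Q)$ is non-zero on $\partial N$;
\item[(iii)] some admissible class is non-zero on an essential component of $F_0$.
\end{itemize}
\end{lemme}

\proof By Tucker's theorem on linear inequalities \cite{tucker}, there are rational numbers $c_i\geq0$ and a class $y_0\in H^1(N;\Q)$ such that
$$\sum c_ia_i=0\ \text{ in } H_1(N;\Q),\qquad y_0(a_i)\geq0,\qquad c_i+y_0(a_i)>0\quad\text{for all } i.$$
Adding multiples of the $u_T$, $T\subset U$, we make $y_0$ admissible without changing the $y_0(a_i)$. If all $c_i$ vanish, (i) holds. If $\sum c_ia_i$ is non-zero in $H_1(\partial N;\Q)$, a 2-chain of $N$ which it bounds gives (ii).

Otherwise $\sum c_ia_i$ bounds a 2-chain in $\partial N$. Its multiplicity is a locally constant function on $F$ which, for a suitable global sign, increases by $c_i$ from the $R_-$ side to the $R_+$ side of $a_i$. It induces a locally constant function on $F_0$. Take a component of $\partial C$ containing some $a_i$ with $c_i>0$. By connectedness, the minimum of the function on this component is reached on a component $Q$ of $F_0$ adjacent to an annulus with $c_i>0$. By minimality, $Q$ is adjacent to such annuli only on their $R_-$ side. In particular $Q$ is not an annulus parallel into $P$, so it is essential.

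If $Q$ is also adjacent to an annulus with $c_j=0$, then $y_0(a_j)>0$ and (iii) holds. If not, $Q$ is coherent, and has positive genus by lemma \ref{planar}. Attach 2-handles to $C$ along $P$, and fill each $T\subset U$ along $\mu_T$. The resulting manifold has a boundary component of positive genus. By duality it carries a class of degree one which is non-zero on such a component. The restriction of this class to $C$ extends to $N$, which is $C$ with 1-handles attached. The extension vanishes on the $a_i$ and the $\mu_T$, and is non-zero on a component of $F_0$ of positive genus. So (iii) holds. \bull

\nd{\bf Proof of \ref{hier}.} Let $m(N)$ be the dimension of the space of classes in $H^1(N;\Q)$ dual to elements of $H_2(N,P;\Q)$. Let $h(N)$ be the largest number of disjoint essential surfaces no two of which are parallel in the pair $(N,P)$. It is finite by Kneser--Haken finiteness (\cite{JS}, proposition V.1.6). We order the triples $(|U|,m,h)$ lexicographically, where $|U|$ is the number of tori in $U$.

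If a decomposition does not cut $U$, then $P'\subset P$, and a relative cycle of $(N',P')$ is one of $(N,P)$. So the classes counted by $m(N')$ are restrictions of classes counted by $m(N)$, and $m(N')\leq m(N)$.

As long as there are boundary sutures, we perform one of the following moves.

If $P$ is empty, choose $T\subset U$ and decompose along the non-closed components of the surface given by (G1) for $u_T$. This lowers $|U|$ and preserves $(*)$. If $P$ is not empty, apply lemma \ref{three}.

In case (i), decompose along the non-closed components of the surface given by (G1). All annuli of $P$ are crossed. Either $|U|$ drops, or $P'$ is empty. In the latter event we stop, or the next move lowers $|U|$.

In case (ii) the class vanishes on $F\cup U$, so it is admissible. Let $S$ be the union of the non-closed components of the surface given by (G1). It misses $U$. Its class is still counted by $m(N)$ and is still non-zero on $\partial N$, but it restricts to zero on $N'$. So $m$ drops.

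In case (iii), let $Q$ be the essential component of $F_0$. Decompose along one component $S$ of the surface given by (G1) whose class is non-zero on $Q$. Every loop of $Q$ is homotopic into $F$, so $S$ meets $F$. If $S$ meets $U$, then $|U|$ drops. Assume it does not, and let $\mathcal Q$ be a family of surfaces in $N'$ realizing $h(N')$. They are incompressible in $N$ by lemma \ref{good}. A product region in $(N,P)$ between two of them, or between one of them and $P$, misses $F$, and its frontier misses $S$. As $S$ is connected and meets $F$, such a region would lie in $N'$. So there is none, and $\mathcal Q$ is a family of pairwise non-parallel essential surfaces in $N$.

By incompressibility and irreducibility, $\mathcal Q$ can be isotoped off the disks which define $C$, hence off $Q$. The class of $S$ vanishes on the members of $\mathcal Q$ but not on $Q$, so $Q$ is parallel to none of them. Thus $h(N')<h(N)$.

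The process therefore stops, with no boundary suture left. We finish with (G2). \bull

\section{Gabai's construction}\label{gabai}

Let $V$ be a compact connected oriented surface with non-empty boundary. A representation $\rho:\pi_1(V)\to\Diff_+(\R)$ has a suspension, which is a foliation of $V\times\R$. As $\pi_1(V)$ is free, $\rho$ can be prescribed arbitrarily on free generators. If two representations agree near $+\infty$, or near $-\infty$, the corresponding ends of their suspensions are isomorphic. A class $s\in H^1(V;\R)$ is regarded as a representation by translations.

A {\it slab} is a product family $V\times[0,1]$ of compact leaves. A foliation {\it spirals} along a face of the slab if an outer collar of this face, with the face removed, is isomorphic as a foliated bundle over $V$ to an end of the suspension of some $s\neq0$. Any such end can be closed up smoothly by a slab. Indeed, in the coordinate $z=-1/\log x$, the vector field $\partial_x$ becomes $z^2e^{1/z}\partial_z$, which is flat at $z=0^-$.

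The curves traced by a foliation on a transverse part of the boundary are oriented as boundaries of leaves. On an annulus or a torus, we call this trace {\it descending} if it is a suspension whose return map satisfies $f\leq\id$. For a torus, this refers to a lift of the return map which has a fixed point.

\begin{prop}\label{first}
Under the assumptions of theorem \ref{main}, $X$ has a smooth foliation transverse to $\partial X$, with finitely many disjoint slabs, such that:

\nd 1) the leaves of the slabs have positive genus and non-empty boundary, the foliation spirals along all their faces, and every other leaf accumulates on a slab;

\nd 2) the trace on each boundary torus is descending, and each boundary torus meets a slab or carries a non-closed leaf.
\end{prop}

\proof Suppose first that $X$ fibers with a fiber $V$ of positive genus. Take a slab of fibers, and foliate its complement $V\times\R$ by the suspension of a non-zero class vanishing on $\partial V$. This has the required properties.

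In the other case we go backwards through the hierarchy of proposition \ref{hier}. We construct on each $(N,\ga)$ a smooth foliation with the following properties.
\begin{itemize}
\item[(A)] It is tangent to $R(\ga)$, with the same co-orientation, and transverse to $\ga$, where its trace is a suspension.
\item[(B)] Its trace on each boundary suture is descending and has a non-closed leaf.
\item[(C)] It has finitely many disjoint slabs, whose union contains $R(\ga)$. It spirals along their faces not in $R(\ga)$, and every other leaf accumulates on a slab. The leaves of a slab have non-empty boundary, and have positive genus if this boundary lies in boundary sutures.
\end{itemize}
The final product is a union of slabs. Let $S$ decompose $(N,\ga)$ into $(N',\ga')$, and assume that $N'$ is foliated. We follow section 5 of \cite{gabai1}, except in the treatment of closed curves.

Each component of $S\cap R(\ga)$ gives rise to a rectangle or an annulus in $\ga'$, which we call a {\it riser}. Glue the two copies of $S$ back together. The foliation is a product near $R(\ga')$, so the result is smoothly foliated. It is a copy of $N$ in which each component $V$ of $R(\ga)$ has become a staircase. The treads are the pieces of $V$ cut along $c=S\cap V$; they lie in leaves and are joined by the risers.

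If $c$ is empty, nothing is done along $V$. Otherwise assume $V\subset R_+$, the case of $R_-$ being symmetric. Let $s\in H^1(V;\Z)$ be minus the intersection number with $S$; it is non-zero because $S$ is good. The suspension of $s$ contains a staircase of the same shape, with treads in leaves and vertical risers of height one. Let $W_V$ be the part of $V\times\R$ above it. We shall glue $W_V$ along the staircase and close up its end by a new slab.

If $c$ consists of arcs, the risers are rectangles foliated as products, and the gluing can be made to respect the foliations.

If $c$ consists of $k$ closed curves, the risers may have holonomy, and we change the foliation of $W_V$. Choose standard free generators $a,b,\dots$ of $\pi_1(V)$, where $b$ is parallel to $c$, $s(a)=k$, and the others come from the complement of the handle $(a,b)$. All boundary curves but one are among the latter. The remaining one, $\partial_1$, is the product of $[a,b]=aba^{-1}b^{-1}$ and a word in the latter. Let $g\in\Diff_+(\R)$ commute with the translation by $k$ and coincide on $[j-1,j]$ with the holonomy of the $j$-th riser. It is the identity near the integers. Send $a$ to the translation by $k$, $b$ to $g$, and the other generators to the identity. The suspension of this representation contains a staircase whose risers are foliated as required.

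We now alter $g$ far above the staircase. For $\eta=\pm1$, put
$$\tilde g(x)=(1-\chi(x))\,g(x)+\chi(x)\,(x+\eta),$$
where $\chi$ is non-decreasing, equal to 0 up to a large value of $x$, and equal to 1 near $+\infty$. If $\chi'$ is small enough, $\tilde g$ is a diffeomorphism. Since $|g(x)-x|<1$, the quantity
$$\tilde g(x+k)-\tilde g(x)-k=\bigl(\chi(x+k)-\chi(x)\bigr)\bigl(x+\eta-g(x)\bigr)$$
is zero or has the sign of $\eta$. We send $b$ to $\tilde g$, choosing $\eta$ so that the holonomy along $\partial_1$ is $\leq\id$. The holonomy along the other boundary curves is trivial. Near $+\infty$ the representation consists of translations, not all trivial, so the end can be closed up by a slab.

Doing this for every $V$ gives a smooth foliation of $(N,\ga)$ satisfying (A). Let us check (B). A boundary suture which is not crossed is a union, along closed leaves, of at least one boundary suture of $\ga'$ and of vertical annuli of the $W_V$ and of the new slabs. All of these are descending. On a crossed boundary suture, $S$ has $n>0$ intersections with the suture, all positive. Between the two new slabs the return map is then a diffeomorphism of $\R$ sending each integer $j$ to $j-n$; the integers correspond to the leaves through $S$ and the treads. This map is $<\id$. So (B) holds.

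It remains to check (C). As $S$ is good, each tread is the origin of a path in $V$ which crosses $c$ infinitely often and always negatively. It follows a boundary curve in case (b), and a closed curve dual to $c$ in cases (a) and (c). Hence every leaf which meets $W_V$ accumulates on the new slab.

Consider a slab of $N'$. If its boundary meets a component of $\ga'$ containing a riser, all its leaves enter some $W_V$. If not, it remains a family of compact leaves. In that case, a face of it lying in $R(\ga')$ is either a component of $R(\ga)$ missed by $S$, or a copy of a component of $S$ which misses $R(\ga)$. Along a face of the second kind it merges with another surviving slab. Such slabs cannot close up into a fibration of a component of $N$, since each component contains part of $R(\ga)$ or, by (B), a non-closed boundary leaf.

We take as slabs of $N$ the new ones and the merged surviving ones. By induction, the closure of any other leaf meets a surviving slab or contains a leaf which enters some $W_V$. So it meets a slab. The conditions on boundary and genus are inherited by the surviving slabs. For the new ones they follow from lemma \ref{good} and item 2) of proposition \ref{hier}. \bull

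\section{Removing the compact leaves}\label{remove}

\begin{prop}\label{second}
Under the assumptions of theorem \ref{main}, $X$ has a smooth foliation transverse to $\partial X$, with all leaves dense and with a box in the interior, whose trace on each boundary torus is descending and has a non-closed leaf.
\end{prop}

We shall replace each slab by a piece of the following suspension.

\begin{lemme}\label{block}
Let $V$ have positive genus and boundary curves $\partial_1,\dots,\partial_n$, $n\geq1$. Let $s_\pm\in H^1(V;\R)$ be non-zero classes vanishing on $\partial V$. There is a representation $\rho:\pi_1(V)\to\Diff_+(\R)$ such that:

\nd 1) $\rho$ agrees with $s_\pm$ near $\pm\infty$ and has no global fixed point;

\nd 2) $\rho(\partial_i)\leq\id$ and $\rho(\partial_i)\neq\id$ for all $i$;

\nd 3) for two simple loops $a,b$ crossing once, $\rho(b)(x)=2x$ on $I=[0,30]$, and $\rho(a)(x)=x+1$ on an interval containing $I$ which is longer than the displacements of the generators.
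\end{lemme}

\proof Take free generators $a_1,b_1,\dots,a_g,b_g,\partial_2,\dots,\partial_n$ with $\partial_1\cdots\partial_n=\prod[a_j,b_j]$. For the moment, send $\partial_2,\dots,\partial_n$ to the identity. A class vanishing on $\partial V$ is given by $g$ vectors $(\alpha_j,\beta_j)\in\R^2$, its values on $a_j$ and $b_j$.

Let all generators act by translations, except that $b_j(x)=x+\beta(x)$, where $\beta$ is monotone, constant near both ends, and $\beta'>-1$. Then
$$a_jb_ja_j^{-1}(x)-b_j(x)=\beta(x-\alpha_j)-\beta(x).$$
So $\partial_1$, which acts as $[a_j,b_j]$, is $\leq\id$ when $\alpha_j\beta'\geq0$. In the same way one may let $\alpha_j$ vary, provided $\beta_j\alpha'\leq0$. Thus, as $x$ increases, the vector $(\alpha_j,\beta_j)$ may be moved parallel to a coordinate axis, either turning counterclockwise around the origin or staying on an axis. Any vector can be joined to any other by finitely many such moves, avoiding the origin except possibly at the endpoints. Successive moves are performed on intervals of $\R$ lying far apart.

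Starting from $s_-$, first bring $(\alpha_1,\beta_1)$ to $(1,-1)$. Next, increase $\beta_1$ to 31, with $\beta(x)=x$ on $I$. Then bring the other vectors to their final values, and lastly do the same for $(\alpha_1,\beta_1)$. Every point is moved by some generator, because $s_\pm\neq0$. The second step gives 3) and $\rho(\partial_1)\neq\id$. To obtain 2) for all $i$, repeat the construction further to the right, from $s_+$ to $s_+$, with each of the other boundary curves in the role of $\partial_1$. Spacing the moves further apart does not increase the displacements, so 3) can be kept. \bull

\nd{\bf Proof of \ref{second}.} Start from proposition \ref{first}. Let $s_-$ and $s_+$ be the classes of the spirals below and above a slab $V\times[0,1]$. Their values on the boundary curves of $V$ are $\leq0$, since the traces are descending, and add up to zero. So they all vanish. Remove the slab, cutting deep inside the two spirals, and insert a long piece of the suspension given by lemma \ref{block}. By item 1) of the lemma the foliations match, and the manifold is still diffeomorphic to $X$. Do this for every slab. By item 2), the traces on $\partial X$ are as required.

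Every leaf now enters one of the inserted pieces. There, as $\rho$ has no global fixed point, one can move up or down as far as one likes by applying generators and their inverses. By item 3), the leaf reaches the interval where $a$ is the unit translation, and then the transversal $I$.

Two points of $I$ are on the same leaf if they differ by an integer, or if one is twice the other. Hence they are on the same leaf if they differ by a dyadic rational. So the saturation of $I$ is an open set in which each of its leaves is dense. These open sets, one for each former slab, cover $X$, and any two are equal or disjoint. As $X$ is connected, all leaves are dense.

Finally, the loops $a$ and $b$ lift to the following two closed paths in a leaf:
$$10\xrightarrow{\,a\,}11\xrightarrow{b^{-1}}\tfrac{11}2\xrightarrow{a^{-1}}\tfrac92\xrightarrow{\,b\,}9\xrightarrow{\,a\,}10,$$
$$10\xrightarrow{b^{-1}}5\xrightarrow{\,a\,}6\xrightarrow{\,b\,}12\xrightarrow{\,b\,}24\xrightarrow{a^{-4}}20\xrightarrow{b^{-1}}10.$$
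In both cases the composition of the affine maps is the identity, so the holonomy is trivial. The two curves are simple and meet only at the point 10. There the first runs along $a$ and the second along $b$, so they cross. A regular neighborhood of their union is a one-holed torus $H$ without holonomy, and it has a foliated product neighborhood $H\times J$. By density, some leaf contains two levels of $H\times J$. Joining them by a band gives a copy of $K$ without holonomy, hence a box. \bull

\section{Linearization along the boundary}\label{linear}

We use the theorem of Herman and Yoccoz \cite{herman,yoccoz}: a $C^\infty$ diffeomorphism of the circle with Diophantine rotation number is $C^\infty$-conjugate to a rotation.

\begin{prop}\label{third}
Under the assumptions of theorem \ref{main}, $X$ has a smooth foliation transverse to $\partial X$, with all leaves dense and with a box in the interior, whose trace on each boundary torus is smoothly conjugate to an irrational linear foliation.
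\end{prop}

\proof We perturb the foliation of proposition \ref{second} outside the box. All perturbations will be $C^\infty$-small. In particular every leaf will still meet $\partial X$, since by compactness this is an open condition.

On each boundary torus $T$, fix a fibration by circles transverse to the trace. Let $Z_T$ be the union of the closed leaves of the trace. It is compact, non-empty and different from $T$. A {\it wall} for $T$ is a rectangle $[0,1]\times[-1,1]$ disjoint from the box and transverse to the foliation, whose horizontal segments lie in leaves, and which meets $\partial X$ exactly in its two vertical sides. We require these sides to lie in fibers of $T$, and the terminal side $\{1\}\times[-1,1]$ to miss $Z_T$.

Each point of $Z_T$ is the midpoint of the initial side of a wall. Indeed its leaf is dense, so it contains an arc from this point to $T\smallsetminus Z_T$. The arc can be made to avoid the box because $\partial K$ is connected, and we thicken it transversely. By compactness, we may choose for every $T$ finitely many walls such that each leaf of $Z_T$ crosses the segment $\{0\}\times\,]-\frac12,\frac12[$ of one of them. Any sufficiently close foliation has nearby walls with the same properties relative to the original sets $Z_T$.

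Near a wall take coordinates $(x,w,z)$ in which the foliation is $dz=0$, the wall is $w=0$, and $\partial X$ is $\{x=0\}\cup\{x=1\}$. Replace $dz$ by the integrable form
$$dz-t\,\psi(w)\,\chi(z)\,dw,$$
where $\psi$ and $\chi$ are non-negative bump functions, $\psi$ has small support, and $\chi>0$ on $[-\frac12,\frac12]$. On $\partial X$, this affects only $T$, at the two sides of the wall.

The change at the terminal side takes place on a compact set where the return map is bounded away from the identity. For small $|t|$, it preserves both the inequality $f\leq\id$ and the set of closed leaves given by fixed points of $f$. Choose the sign of $t$ so that the change at the initial side pushes the leaves downwards. This again preserves $f\leq\id$ and creates no fixed point. It destroys the closed leaves crossing the middle half of the initial side, and those which survive are unchanged.

Fix $T$ and perform this operation for its walls one after the other. Each time take $|t|$ so small that all remaining walls, for all tori, persist. We get a continuous path of foliations. At its beginning the lift $f$ of the return map of $T$ has a fixed point, and at its end $f<\id$. The translation number of $f$ thus goes continuously from zero to a negative value. We stop at a Diophantine value, and go on to the next torus. The traces on the tori already treated do not change.

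In the end all traces are smoothly linearizable and irrational. The saturation of each boundary torus is therefore an open set in which each of its leaves is dense. These sets cover $X$, and we conclude by connectedness as before. \bull

Near a boundary torus this foliation is defined by a linear 1-form. So it can be made to spiral around the torus, with holonomy infinitely tangent to the identity. We fill the tubes around $L$ with Reeb components having the same flatness property. This gives a $C^\infty$ foliation $\F$ of $M$, placed on $L$ and equipped with a box.

Every $\F_\vp$ is also placed on $L$. Indeed, as $\partial K$ is connected, a leaf of $\F$ in the interior of $X$ remains connected when the interior of the box is removed. Every leaf of $\F_\vp$ in the interior of $X$ contains such a remainder. It is therefore dense outside the box and in $\partial K\times[-1,1]$, and by holonomy transport it is dense in the box too.

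\section{Homotopy of $\Ga_1$-structures}\label{homotopy}

Theorems \ref{model} and \ref{main} now follow from the next statement.

\begin{prop}\label{realize}
Let $\F$ be a smooth foliation of $M$ with a box, and let $r\neq2$. Every $\Ga_1^r$-structure on $M$ is homotopic to $\F_\vp$ for some $\vp:\pi_1(\Si_2)\to G^r$.
\end{prop}

Write $G$ for $G^r$, regarded as a discrete group. It is perfect (\cite{mather2} for finite $r\neq2$, and \cite{epstein} for $r=\infty$).

\begin{lemme}\label{two}
Every element of $H_2(G;\Z)$ equals $\vp_*[\Si_2]$ for some homomorphism $\vp:\pi_1(\Si_2)\to G$.
\end{lemme}

\proof Let $E\to G$ be the universal central extension. Its kernel is $H_2(G;\Z)$. By Hopf's formula, it is enough to write each element $z$ of this kernel as a product of two commutators in $E$.

For a relatively compact open subinterval $J$, let $G_J\cong G$ be the subgroup of elements with compact support in $J$, and let $E_J$ be the commutator subgroup of its preimage in $E$. Then $E_J$ is perfect and maps onto $G_J$. If $J$ and $J'$ are disjoint, $E_J$ and $E_{J'}$ commute. Indeed, for $x\in E_J$, the map $y\mapsto[x,y]$ is a homomorphism from the perfect group $E_{J'}$ to the center.

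So the argument of \cite{BIP} applies in $E$. Write $z=c_1\cdots c_m$, where $c_k=[x_k,y_k]$ and all $x_k,y_k$ lie in one $E_J$. Choose $t\in E$ such that $J,tJ,\dots,t^mJ$ are disjoint, and write $x^{(k)}=t^kxt^{-k}$. Put
$$A=\prod_{k=1}^m x_k^{(k)},\qquad B=\prod_{k=1}^m y_k^{(k)},\qquad W=\prod_{k=0}^{m-1}(c_{k+1}\cdots c_m)^{(k)}.$$
Factors with different superscripts commute. Hence $[A,B]=\prod_k c_k^{(k)}$ and $[t,W]=z^{-1}\prod_k c_k^{(k)}$. So $z=[A,B]\,[W,t]$. \bull

\nd{\bf Proof of \ref{realize}.} Let $\mathcal B$ be the classifying space of co-oriented $\Ga_1^r$-structures; it is simply connected \cite{haef}. By Mather's theorem \cite{mather1}, suspension defines a homology equivalence $BG\to\Omega\mathcal B$. As $G$ is perfect, it follows that $\mathcal B$ is 2-connected and that there is an isomorphism
$$\sigma:H_2(G;\Z)\to H_3(\mathcal B;\Z)=\pi_3(\mathcal B).$$
It sends the class of a representation of a closed surface $\Si$ to the class of its suspension on $\Si\times S^1$, where $S^1$ is $[-1,1]$ with its ends identified.

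Since $\mathcal B$ is 2-connected, a $\Ga_1^r$-structure $\xi$ on $M$ is determined up to homotopy by the image $[\xi]\in H_3(\mathcal B;\Z)$ of the fundamental class. The difference $[\F_\vp]-[\F]$ is represented by the double of the box, with $\F_\vp$ on one half and $\F$ on the other. So it does not depend on what lies outside the box. We may compute it in $\Si_2\times S^1$ with the product foliation, whose class is zero since it is pulled back from the circle. This gives
$$[\F_\vp]=[\F]+\sigma(\vp_*[\Si_2]).\leqno(**)$$
By lemma \ref{two}, the right-hand side takes every value. \bull

\section{Case of homology spheres and of open books}\label{cases}

For the converse statements we use the Godbillon--Vey number, which is a homomorphism $H_3(\mathcal B;\Z)\to\R$ in class $C^\infty$. It is onto \cite{th-gv}, so it takes every real value on the $\Ga_1$-structures of $M$. By Duminy's theorem (see \cite{CC}), it vanishes for a foliation without resilient leaves. We also need two classical facts about a foliation whose Reeb components are exactly the tubes around $L$.
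\begin{itemize}
\item[(N1)] $X$ is irreducible and is not a solid torus. This is the theorem of Novikov and Rosenberg \cite{novikov,rosenberg}.
\item[(N2)] If $X=T^2\times[0,1]$, the Godbillon--Vey number vanishes. Indeed, no closed transversal is null-homotopic in $X$ \cite{novikov}. So the leaves grow no faster than $\pi_1(X)=\Z^2$ \cite{plante}, whereas a resilient leaf has exponential growth.
\end{itemize}

\begin{lemme}\label{auto}
Let $X$ be the exterior of a link in an integral homology sphere. If $X$ is irreducible and is not a solid torus, it satisfies {\rm (H)}.
\end{lemme}

\proof Let $Q$ be a connected coherent planar surface with $m$ boundary curves, all of slope $\lambda$ on one torus. The group $H_1(X;\Z)$ is torsion-free, and $\partial:H_2(X,\partial X)\to H_1(\partial X)$ is injective. Hence $[Q]=mz$, with $\partial z=\lambda$.

Any surface representing $z$ has an odd number of boundary curves once the inessential ones are capped off. So it has a component of odd Euler characteristic. This component is not a disk, because $\partial X$ is incompressible. Thus the Thurston norm of $z$ is at least 1. By homogeneity \cite{th-norm}, that of $[Q]$ is at least $m$. But it is at most $\max(m-2,0)$. \bull

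\nd{\bf Proof of \ref{sphere}.} The conditions are necessary by (N1) and (N2). If $X=T^2\times[0,1]$, foliate it by tori and add two Reeb components with flat holonomy; this gives 1) in that case. In all other cases, theorem \ref{main} applies thanks to lemma \ref{auto}. \bull

\nd{\bf Proof of \ref{book}.} 1) A copy of $K$ in a page gives a box, and proposition \ref{realize} applies. Conversely, assume that the page has genus at most one. Formula $(**)$ holds, with the same proof, for a suspension over any compact subsurface of a leaf which is trivial on the peripheral elements. One replaces $\Si_2$ by the closed surface obtained by capping off the boundary. Here this is a sphere or a torus, so the suspension has abelian holonomy and no resilient leaf. The open book foliation has no resilient leaf either. So all the modified foliations have Godbillon--Vey number zero.

2) If the page has positive genus, theorem \ref{main} applies directly. If it is planar with $n\geq3$ boundary curves, $X$ is diffeomorphic to the exterior of a link in $S^3$, namely a closed pure braid on $n-1$ strands together with its axis. It is irreducible, and is neither a solid torus nor $T^2\times[0,1]$. So lemma \ref{auto} and theorem \ref{main} apply. If the page is a disk or an annulus, the conclusion fails by (N1) or (N2). \bull

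The argument given for 1) also shows that genus two cannot be replaced by genus one in theorem \ref{model} when $r=\infty$: a suspension over a torus never changes the Godbillon--Vey number.

\section{Case of an exterior violating (H)}\label{example}

One might hope that theorem \ref{main} holds whenever $X$ is irreducible and $\pi_1(X)$ is not virtually abelian. This is false. For $n\geq3$, let $X$ be the Seifert manifold over the disk with two exceptional fibers of types $(n,1)$ and $(n,-1)$. It is irreducible, and
$$\pi_1(X)=\langle a,b\mid a^n=b^n\rangle$$
contains a non-abelian free group. The peripheral subgroup is generated by the fiber $a^n$ and by $\lambda=a^{-1}b$. The slope $\lambda$ is the only one which is torsion in homology, and filling along it gives $S^1\times S^2$.

\begin{prop}
Let $M$ be any Dehn filling of this $X$. A smooth foliation of $M$ which has the filling torus as a Reeb component, and no compact leaf other than $\partial X$, has Godbillon--Vey number zero.
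\end{prop}

\proof The holonomy of $\partial X$, on the side of $X$, is generated by two commuting germs $f,g$ with no common fixed point near $0$ other than $0$. It contains a contraction. Indeed, if $f$ has fixed points arbitrarily close to 0, the orbit of one of them under $g$ or $g^{-1}$ decreases to a common fixed point, which must be 0. So there is a torus $T'$ parallel to $\partial X$ and transverse to the foliation, on which the trace is a suspension. By Kopell's lemma \cite{kopell}, if one leaf of this trace is closed, all of them are. Let $X'\subset X$ be the copy of $X$ bounded by $T'$.

We claim that the trace has a closed leaf of slope $\lambda$. If the foliation of $X'$ has a compact leaf, this leaf is coherent, so its boundary has slope $\lambda$. Otherwise we double $X'$. We get a smooth foliation without compact leaves on a closed Seifert manifold with hyperbolic base orbifold. Such a foliation is isotopic to one transverse to the fibers \cite{matsumoto,brittenham}. So the leaf space of the universal cover is a line, on which the fiber acts without fixed point.

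As $a^n=b^n$, neither $a<b$ nor $a>b$ can hold on the whole line. Hence $\lambda$ fixes a leaf. Consider the plane covering $T'$ which is preserved by the peripheral subgroup. Its image in the leaf space is an interval invariant under the fiber, so it meets every leaf. It meets each leaf in a single line, since its own leaf space is a line mapped locally injectively. The fixed leaf thus gives a closed leaf of slope $\lambda$ in $T'$, and the claim is proved.

All leaves in $T'$ are therefore closed, of slope $\lambda$. Capping them with disks gives a foliation of $S^1\times S^2$ in which every compact leaf meets a closed transversal, the core of the filling. It has no Reeb component, so by Novikov's theorem it is a fibration by spheres. Hence all leaves of $X'$ are compact. The original foliation then has no resilient leaf, and Duminy's theorem concludes the proof. \bull

\end{document}
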